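\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\mm{\mathfrak{m}}
\def\pp{\mathfrak{p}}
\def\qq{\mathfrak{q}}
\def\tA{\widetilde{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Commutative Subalgebras of Weyl Algebras]
{Maximal Commutative Subalgebras of Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

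\begin{abstract}
Let $A_n$ be the Weyl algebra in characteristic zero.  For every
$n\geq 2$, we construct a maximal commutative subalgebra of $A_n$ which
is not finitely generated.  On the positive side, we prove that every
maximal commutative subalgebra of $A_n$, of the ring of differential
operators on a smooth affine variety, or of an enveloping algebra shares
a nonzero ideal with the ring of regular functions on a normal
quasi-projective variety.  For $A_2$ this ring of functions is always
finitely generated.  For $A_3$ it need not be.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let
$A_n$ be the algebra of differential operators with coefficients in
$k[x_1,\dotsc,x_n]$.  We write $Z(P)$ for the centralizer of an operator
$P$.  In one variable, the commutative subalgebras are governed by the
following theorem of Flanders and Amitsur~\cite{amitsur}, which grew out
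of the work of Burchnall and Chaundy~\cite{bc}.

\begin{theorem*}[Amitsur, Flanders]
For every $P\in A_1\setminus k$, the algebra $Z(P)$ is commutative and is
a free $k[P]$-module of finite rank.
\end{theorem*}

\noindent Thus every maximal commutative subalgebra of $A_1$ is finitely
generated.  It is the coordinate ring of an affine curve, the spectral
curve.

For partial differential operators, Kasman and Previato~\cite{kp} asked
whether every commutative ring lies in a finitely generated one, and
whether there is a spectral variety to replace the spectral curve.  When
the coefficients may have poles, they obtained a maximal commutative ring
which is not finitely generated from a Darboux transformation of
operators with constant coefficients.  In the other direction, finite
generation holds and a spectral variety exists under an ellipticity
hypothesis, namely that the ring contains $n$ operators whose
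characteristic divisors have no common point; see Kurke, Osipov and
Zheglov~\cite[Theorem~2.1]{koz}.  Without such a hypothesis, one knows
that the fraction field of a commutative subalgebra of $A_n$ is finitely
generated~\cite{rsw} and has transcendence degree at most
$n$~\cite{resco,bavula}.  Sharifi~\cite{sharifi} determined the
Gelfand--Kirillov dimensions of centralizers in $A_2$.  As far as we
know, finite generation was undecided for $A_2$ and $A_3$, and no
spectral variety was available for a general maximal commutative
subalgebra of $A_n$.

This paper answers both questions for all Weyl algebras.  Finite
generation fails as soon as there are two variables.  Set
$\theta_i=x_i\partial_i$.

\begin{theorem}\label{thm:two}
The centralizer in $A_2$ of the third order operator
\[
P=x_1^2(\theta_1-1)(\theta_1+2)\,\theta_2
 +x_1^3x_2(\theta_1-1)(\theta_1+1)(\theta_1+3)
\]
is isomorphic to the subring $k+u^2k[u,v]$ of the polynomial ring
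$k[u,v]$.  For every $n\geq 2$, there is an element of $A_n$ whose
centralizer is maximal commutative and not Noetherian.
\end{theorem}

This centralizer has a nonzero ideal in common with the ring of functions
on the plane.  Our second result says that such a variety always exists.
It holds for every somewhat commutative domain (see
Section~\ref{sec:background}).  This class contains $A_n$, the ring of
differential operators on any smooth affine variety, and the enveloping
algebra of any finite-dimensional Lie algebra.

\begin{theorem}\label{thm:spectral}
Let $C$ be a maximal commutative subalgebra of a somewhat commutative
domain.  There are a normal quasi-projective variety $U$ with function
field $\Frac(C)$ and a nonzero $g\in C$ such that
\[
g\cdot\cO(U)\subseteq C\subseteq\cO(U)\, .
\]
If $C$ has transcendence degree at most two, and in particular if
$C\subset A_2$, then $\cO(U)$ is finitely generated.
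\end{theorem}

\noindent The ring $\cO(U)$ is the complete integral closure of $C$, so
it depends only on $C$.  No condition on symbols is imposed.  The theorem
is a noncommutative form of the results of Nagata~\cite{nagata} and
Zariski~\cite{zariski} on Hilbert's fourteenth problem.  We do not claim
it for operators with arbitrary analytic or formal coefficients.

Our third result shows that the bound on the transcendence degree is
sharp, and that $U$ cannot always be chosen affine.

\begin{theorem}\label{thm:three}
Let $E$ be the elliptic curve $w^2=z^3-2$, with origin $o$, and let
$p=(3,5)$.  There is an element of $A_3$ whose centralizer is isomorphic
to
\[
\bigoplus_{d\in\ZZ,\; m\geq 0}H^0\big(E,\cO(d\,o+m\,p)\big)\, .
\]
For every $n\geq 3$, there is an element of $A_n$ whose centralizer is a
commutative Krull domain which is not Noetherian.
\end{theorem}

\noindent Section rings of this kind are the counterexamples of
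Rees~\cite{rees} to Zariski's problem.  The ring in
Theorem~\ref{thm:three} remains maximal commutative when meromorphic
coefficients are allowed; see Proposition~\ref{prop:meromorphic}.

The paper is organized as follows.  Section~\ref{sec:background} fixes
notation and recalls the finiteness results that we use.  In
Section~\ref{sec:centralizers}, we start from a maximal commutative
subalgebra $R\subset A_n$ and an ideal $I\subseteq R$ with two generators,
and we realize $\bigoplus_{m\geq 0}(R:I^m)$ as a maximal commutative
subalgebra of $A_{n+1}$.  The cuspidal cubic then gives
Theorem~\ref{thm:two}.  Section~\ref{sec:spectral} proves
Theorem~\ref{thm:spectral} by making the ambient algebra flat over a
birational model of $\Frac(C)$.  In the last section, we apply the
construction of Section~\ref{sec:centralizers} to Dixmier's commuting
operators of genus one and prove Theorem~\ref{thm:three}.

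\section{Background}\label{sec:background}

All algebras and unadorned tensor products are over $k$, and varieties
are irreducible.  For a commutative domain $R$ and a nonzero ideal $I$,
we set $(R:I)=\{f\in\Frac(R): fI\subseteq R\}$.

\subsection*{Weyl algebra}
The algebra $A_n$ is a Noetherian domain whose units are the nonzero
scalars.  Write $A_{n+1}=A_n\otimes A_1$, let $y$ and $\partial$ generate
the second factor, and set $\theta=y\partial$.  Scaling $y$ gives the
weight decomposition
\begin{equation}\label{eqn:weights}
A_{n+1}=\bigoplus_{i\in\ZZ}e_i\cdot A_n[\theta]\, ,\qquad
\theta e_i=e_i(\theta+i)\, ,
\end{equation}
where $e_i=y^i$ for $i\geq0$ and $e_i=\partial^{-i}$ for $i<0$; see
\cite{dixmier} or \cite[Section~3]{mstw}.  In particular, for any field
$K\supseteq k$, the centralizer of $\theta$ in $K\otimes A_1$ is
$K[\theta]$.

If the centralizer of a set of commuting elements is commutative, then it
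is a maximal commutative subalgebra.

\subsection*{Filtered algebras}
An algebra $A$ is \emph{somewhat commutative} if it has an exhaustive
algebra filtration $F_0\subseteq F_1\subseteq\dotsb$ by
finite-dimensional subspaces, with $1\in F_0$, such that $\gr A$ is
commutative and finitely generated.  For rings of differential operators
on smooth affine varieties, see \cite[15.1.21 and 15.5.6]{mr}.  The Rees
algebra $\tA=\bigoplus_d F_d\hbar^d$ is again somewhat commutative:
placing $F_i\hbar^d$ in level $i+d$, for $i\leq d$, gives a filtration
whose associated graded algebra is $(\gr A)[\hbar]$.

If $A$ is somewhat commutative and $T$ is a commutative Noetherian
algebra, then $A\otimes T$ is Noetherian, because $(\gr A)\otimes T$ is.
We need generic freeness in the form which goes back to
Quillen~\cite{quillen}.

\begin{lemma}\label{lem:generic}
Let $A$ be somewhat commutative, let $T$ be a commutative Noetherian
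domain and let $M$ be a finitely generated $A\otimes T$-module.  Then
$M[g^{-1}]$ is free over $T[g^{-1}]$ for some nonzero $g\in T$.
\end{lemma}

\begin{proof}
Filter $M$ so that $\gr M$ is finitely generated over
$(\gr A)\otimes T$.  By \cite[Theorem~14.4]{eisenbud}, every graded
component of $\gr M$ becomes free after inverting one element $g$.  The
filtration of $M[g^{-1}]$ then splits.
\end{proof}

\subsection*{Hilbert's fourteenth problem}
The complete integral closure of a commutative domain $C$ consists of the
$f\in\Frac(C)$ for which some nonzero $g\in C$ satisfies $gf^m\in C$ for
all $m\geq0$.  A Krull domain is its own complete integral closure.  The
ring of regular functions on a normal variety is a Krull domain.

Zariski's theorem~\cite{zariski} states that if $S$ is a finitely
generated normal domain and $k\subseteq K\subseteq\Frac(S)$ is a field of
transcendence degree at most two, then $K\cap S$ is finitely generated.
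It has the following standard consequence.

\begin{lemma}\label{lem:zariski}
If $U$ is a normal quasi-projective variety of dimension at most two,
then $\cO(U)$ is finitely generated.
\end{lemma}

\begin{proof}
By \cite[Lemme~1.5]{jouanolou}, there is a Zariski locally trivial bundle
of affine spaces $U'\to U$ with $U'$ affine.  The variety $U'$ is normal
and $\cO(U)=k(U)\cap\cO(U')$.
\end{proof}

\section{Centralizers and Section Rings}\label{sec:centralizers}

In this section, we pass from a commutative subalgebra of $A_n$ to one of
$A_{n+1}$.  Let $R\subset A_n$ be a maximal commutative subalgebra with
fraction field $K$.  Choose $a,b\in R$ with $a\neq0$ and set
\[
I=aR+bR\, ,\qquad P=a\theta+by\in R\otimes A_1\, .
\]
We regard $R\otimes A_1$ as a subalgebra of both $A_{n+1}$ and
$K\otimes A_1$.  The powers of $P$ are linearly independent over $K$, and
we define
\begin{equation}\label{eqn:C}
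C=\bigoplus_{m\geq0}(R:I^m)\,P^m\subseteq K[P]\, .
\end{equation}
When $R$ is normal and Noetherian, this is the section ring of the Weil
divisor on $\Spec(R)$ defined by $I$.

\begin{theorem}\label{thm:construction}
The algebra $C$ lies in $R\otimes A_1$ and is a maximal commutative
subalgebra of $A_{n+1}$.  If $R$ is the centralizer of $a$ in $A_n$, then
$C$ is the centralizer of $P$ in $A_{n+1}$.
\end{theorem}

We first determine which polynomials in $P$ have no denominators.

\begin{lemma}\label{lem:denominators}
We have $K[P]\cap(R\otimes A_1)=C$.
\end{lemma}

\begin{proof}
Since $P^m\in I^m\otimes A_1$, the algebra $C$ lies in $R\otimes A_1$.
Conversely, suppose that $T=\sum_{m\leq\ell}c_mP^m$ lies in
$R\otimes A_1$, where $c_m\in K$.  As $P=y(a\partial+b)$, we have
\[
P^m=y^m(a\partial+b)^m+(\text{terms of lower degree in $y$})\, .
\]
The coefficient of $y^\ell\partial^i$ in $T$ is therefore
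$\binom{\ell}{i}c_\ell\,a^ib^{\ell-i}$.  These coefficients belong to $R$,
so $c_\ell\in(R:I^\ell)$.  We subtract $c_\ell P^\ell$ and use induction
on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The centralizer of $R$ in $A_n\otimes A_1$ is $R\otimes A_1$.  The
$K$-algebra automorphism of $K\otimes A_1$ given by $y\mapsto y$ and
$\partial\mapsto\partial+b/a$ sends $a\theta$ to $P$.  Hence the
centralizer of $P$ in $K\otimes A_1$ is $K[P]$.  By
Lemma~\ref{lem:denominators}, the centralizer of $R\cup\{P\}$ in
$A_{n+1}$ is $C$.  This proves the first assertion.

Now assume that $R=Z(a)$, and let $T\neq0$ commute with $P$.  Let $e_iq$,
with $0\neq q\in A_n[\theta]$, be the component of $T$ of lowest weight
in~\eqref{eqn:weights}.  Since $a\theta$ has weight zero and $by$ has
weight one, $e_iq$ commutes with $a\theta$.  This means that
\[
a(\theta+i)q=qa\theta\quad\text{in $A_n[\theta]$.}
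\]
If $q_j\theta^j$ is the nonzero term of $q$ of lowest degree, the
coefficient of $\theta^j$ gives $iaq_j=0$.  Thus $i=0$.  It follows that
$aq=qa$, so $q\in R[\theta]$.

We have shown that $Z(P)$ lies in the sum of the nonnegative weight
spaces, and that projection to weight zero is an injective algebra
homomorphism $Z(P)\to R[\theta]$.  Therefore $Z(P)$ is commutative.  It
contains the maximal commutative subalgebra $C$, so the two are equal.
\end{proof}

\begin{corollary}\label{cor:stabilize}
If $0\neq a\in A_n$ has commutative centralizer $R$, then the centralizer
of $a\theta$ in $A_{n+1}$ is the polynomial ring $R[\theta]$.
\end{corollary}

\begin{proof}
Take $b=0$ in Theorem~\ref{thm:construction}.
\end{proof}

We apply the construction to a cuspidal cubic inside $A_1$.  Centralizers
of this kind go back to Dixmier~\cite{dixmier}; see
also~\cite{makarlimanov}.  The localization of $A_1$ at the nonzero
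elements of $k[\theta_1]$ is $\bigoplus_{i\in\ZZ}x_1^i\,k(\theta_1)$, with
$r(\theta_1)x_1=x_1r(\theta_1+1)$.  In this ring, set
\[
u=x_1\,\frac{(\theta_1-1)(\theta_1+1)}{\theta_1}\, .
\]
The denominators cancel in the next two powers:
\begin{equation}\label{eqn:cusp}
u^2=x_1^2(\theta_1-1)(\theta_1+2)\, ,\quad
u^3=x_1^3(\theta_1-1)(\theta_1+1)(\theta_1+3)\, .
\end{equation}

\begin{lemma}\label{lem:cusp}
The centralizer of $u^2$ in $A_1$ is $k[u^2,u^3]$.
\end{lemma}

\begin{proof}
The centralizer is spanned by weight vectors.  An element of weight $i$
can be written as $u^ir(\theta_1)$ with $r$ a rational function.  It
commutes with $u^2$ exactly when $r(\theta_1+2)=r(\theta_1)$, that is,
when $r$ is constant.  It remains to decide which powers of $u$ lie in
$A_1$.  Those with $i=0$ or $i\geq2$ do, by~\eqref{eqn:cusp}.  The element
$u$ does not, because the weight one part of $A_1$ is $x_1k[\theta_1]$.
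No negative power does, because $u^2$ is not a unit of $A_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $R=k[u^2,u^3]$, $a=u^2$, $b=u^3$ and $y=x_2$.  By~\eqref{eqn:cusp},
$a\theta+by$ is the operator $P$ in the statement.  For $m\geq1$, we have
$I^m=u^{2m}k[u]$ and $(R:I^m)=u^{2-2m}k[u]$.  Setting $v=u^{-2}P$,
Lemma~\ref{lem:cusp} and Theorem~\ref{thm:construction} give
\[
Z(P)=k[u^2,u^3]\oplus\bigoplus_{m\geq1}u^2k[u]\,v^m=k+u^2k[u,v]\, .
\]
The ideal $\mm=u^2k[u,v]$ has residue field $k$ and square $u^4k[u,v]$.
Since $\mm/\mm^2$ is infinite-dimensional, $\mm$ is not finitely
generated.  For $n>2$, Corollary~\ref{cor:stabilize} shows that the
centralizer of $P\theta_3\dotsm\theta_n$ is a polynomial ring over this
ring, so it is not Noetherian either.
\end{proof}

\begin{remark}
In five or more variables, non-Noetherian examples can also be imported
from commutative algebra.  Let $\delta$ be a locally nilpotent derivation
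of $k[x_1,\dotsc,x_n]$ whose kernel $B$ is not Noetherian, as
in~\cite{df}.  The centralizer of $B\cup\{\delta\}$ lies in
$\Frac(B)[\delta]$, and evaluation on the constant function $1$ maps it
onto $B$.  This source of examples is unavailable for $n\leq3$, where the
kernel of every derivation is finitely generated~\cite{nn}.
\end{remark}

\section{The Spectral Variety}\label{sec:spectral}

Throughout this section, $A$ is a somewhat commutative domain with
quotient division ring $Q$.  We fix a commutative subalgebra
$C\subseteq A$, write $K\subseteq Q$ for its fraction field, and assume
that
\begin{equation}\label{eqn:saturated}
C=A\cap K\, .
\end{equation}
Every maximal commutative subalgebra satisfies~\eqref{eqn:saturated}.  So
does the intersection of $A$ with any subfield of $Q$ containing $k$.  We
prove the following.

\begin{theorem}\label{thm:nagata}
There are a normal quasi-projective variety $U$ with function field $K$
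and a nonzero $g\in C$ such that
$g\cdot\cO(U)\subseteq C\subseteq\cO(U)$.
\end{theorem}

We start with a special case of a result of Resco, Small and
Wadsworth~\cite{rsw}, whose short proof we include.

\begin{lemma}[Resco--Small--Wadsworth]\label{lem:field}
There is a finitely generated subalgebra $R\subseteq C$ with fraction
field $K$.
\end{lemma}

\begin{proof}
For a subalgebra $R\subseteq C$, the module $A\otimes_RK$ is the quotient
of $A\otimes K$ by the left ideal generated by all
$c\otimes1-1\otimes c$ with $c\in R$.  Since $A\otimes K$ is Noetherian,
we have $A\otimes_RK=A\otimes_CK$ for some finitely generated $R$.
Tensoring with $Q$ over $A$ gives $Q\otimes_{\Frac(R)}K\cong Q$.
Comparing dimensions over $Q$ shows that $K=\Frac(R)$.
\end{proof}

Fix such an $R$.  For a subalgebra $T\subseteq K$, let $AT\subseteq Q$ be
the span of the products $at$ with $a\in A$ and $t\in T$, and define
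$F_dT$ in the same way.  We let $T$ act by right multiplication.  Then
$AT$ is a cyclic $A\otimes T$-module which is torsion-free over $T$, and
its formation commutes with localization of $T$.  On any variety $\Sigma$
with function field $K$, we thus obtain a quasi-coherent subsheaf $\cM$ of
the constant sheaf $Q$, with stalks $\cM_x=A\cO_x$.

Our first goal is to choose $\Sigma$ so that $\cM$ is flat.  This is a
flattening statement in the sense of Raynaud and Gruson~\cite{rg}, closely
related to the Hilbert schemes of Artin and Zhang~\cite{az}.  We prove it
with valuations, as Guignard~\cite{guignard} does in the commutative case.

\begin{lemma}\label{lem:valuation}
Let $V$ be a valuation ring of $K$ containing $R$.  There is a finitely
generated $R$-subalgebra $T\subseteq V$ such that $F_dT$ is a projective
$T$-module for every $d$.
\end{lemma}

\begin{proof}
Each $F_dV$ is finitely generated and torsion-free over $V$.  It is
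therefore free, of rank $r_d=\dim_KF_dK$.  Let $N=\bigoplus_dN_d$ be the
kernel of the surjection of graded $\tA\otimes V$-modules
\[
\tA\otimes V\longrightarrow\bigoplus_{d\geq0}(F_dV)\hbar^d\, .
\]
Every $N_d$ is a direct summand of a free $V$-module of finite rank.
Hence, if $\kappa$ is the residue field of $V$, then $N\otimes_V\kappa$ is
a graded left ideal in the Noetherian ring $\tA\otimes\kappa$.  Lift
finitely many homogeneous generators to $n_1,\dotsc,n_s\in N$.  By
Nakayama's lemma, applied in each degree, they generate $N$.

Choose a finitely generated $R$-subalgebra $T_0\subseteq V$ such that all
$n_i$ lie in $\tA\otimes T_0$.  Let $G$ be the quotient of
$\tA\otimes T_0$ by the left ideal which they generate.  Then
$G_d\otimes_{T_0}V=F_dV$.  Consequently, the set
\[
W=\big\{\qq\in\Spec(T_0):
\dim_{\kappa(\qq)}G_d\otimes_{T_0}\kappa(\qq)=r_d
\text{ for all $d$}\big\}
\]
contains both the zero ideal and the center $\pp=\mm_V\cap T_0$.

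We claim that $W$ is open.  The fiber dimension of $G_d$ is upper
semicontinuous with generic value $r_d$, so $W$ is stable under
generization.  For any prime $\qq$, apply Lemma~\ref{lem:generic} to the
$\tA\otimes(T_0/\qq)$-module $G/\qq G$.  It shows that all the
$G_d/\qq G_d$ are projective over one dense open subset of
$\Spec(T_0/\qq)$.  This subset is either contained in $W$ or disjoint from
it.  By Noetherian induction, $W$ is constructible, and the claim follows.

Pick $f\in T_0\setminus\pp$ such that $\Spec(T_0[f^{-1}])\subseteq W$, and
set $T=T_0[f^{-1}]\subseteq V$.  The module $G_d\otimes_{T_0}T$ has
constant fiber dimension over the domain $T$, so it is projective.  It
therefore embeds in $G_d\otimes_{T_0}K=F_dK$, and its image is $F_dT$.
\end{proof}

\begin{proposition}\label{prop:flat}
There are a normal variety $\Sigma$ and a projective birational morphism
$\Sigma\to\Spec(R)$ such that $\cM$ is flat over $\cO_\Sigma$.
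\end{proposition}

\begin{proof}
The valuation rings of $K$ containing $R$ form a quasi-compact space, in
which those containing a given finitely generated $R$-algebra form an open
set; see \cite[Chapter~VI, \S17]{zs}.  Hence there are finitely many
algebras $T_1,\dotsc,T_r$ as in Lemma~\ref{lem:valuation} such that every
one of these valuation rings contains some $T_j$.  Choose finitely many
nonzero generators for each $T_j$.  Together they define a rational map
from $\Spec(R)$ to a product of copies of $\PP^1$.  Let $\Sigma$ be the
normalization of the closure of its graph.

Given $x\in\Sigma$, choose a valuation ring $V$ of $K$ dominating $\cO_x$
and an index $j$ with $T_j\subseteq V$.  A chosen generator $f$ of $T_j$
defines a morphism $\Sigma\to\PP^1$, so either $f\in\cO_x$ or
$f^{-1}\in\mm_x$.  The second case contradicts $f\in V$.  Thus
$T_j\subseteq\cO_x$.  The module $F_dT_j\otimes_{T_j}\cO_x$ is free, so it
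embeds in $F_dK$, with image $F_d\cO_x$.  Therefore
$\cM_x=\bigcup_dF_d\cO_x$ is an increasing union of free modules and is
flat.
\end{proof}

Fix $\Sigma$ as in Proposition~\ref{prop:flat}.  We define the
\emph{spectral variety} of $C$ in this model by
\[
U=\{x\in\Sigma:\cM_x\otimes_{\cO_x}\kappa(x)\neq0\}\, .
\]
Over the open set on which $\Sigma\to\Spec(R)$ is an isomorphism, the fiber
at a closed point $x$ is $A/\sum_{c\in R}A\,(c-c(x))$.  When $A=A_n$, this
is the module associated with the eigenvalue problem $c\psi=c(x)\psi$ for
$c\in R$.

\begin{proposition}\label{prop:support}
The set $U$ is open and dense in $\Sigma$, and
\[
C\subseteq\cO(U)\subseteq H^0(\Sigma,\cM)\, .
\]
\end{proposition}

\begin{proof}
The generic point lies in $U$.  By Lemma~\ref{lem:generic}, the restriction
of $\cM$ to any closed subvariety is free over a dense open subset of that
subvariety.  Hence $U$ is constructible.  If $x\in U$, then $\cM_x$ is flat
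with nonzero closed fiber, so it is faithfully flat over $\cO_x$.  Thus $U$
is stable under generization, and it is open.

Let $c\in C$ and $x\in U$, and write $c=s/t$ with $s,t\in\cO_x$.  Since $c$
lies in $A$ and commutes with $\cO_x$, we have
$\cM_xc=Ac\,\cO_x\subseteq\cM_x$.  Hence $\cM_xs\subseteq\cM_xt$.  By
faithful flatness, $s\in t\cO_x$.  This proves the first inclusion.

Now let $f\in\cO(U)$ and let $x$ be any point of $\Sigma$.  Consider the
ideal $J=\{t\in\cO_x:tf\in\cO_x\}$.  A prime $\qq\supseteq J$ corresponds to
a point at which $f$ is not regular, so this point lies outside $U$.  By
flatness,
\[
\cM_x\otimes_{\cO_x}\cO_x/\qq\;\subseteq\;
\cM_x\otimes_{\cO_x}\kappa(\qq)=0\, .
\]
The module $\cO_x/J$ has a finite filtration with quotients of the form
$\cO_x/\qq$ for such primes.  We deduce that $\cM_x=\cM_xJ=AJ$.  Write
$1=\sum_ia_it_i$ with $a_i\in A$ and $t_i\in J$.  Then
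$f=\sum_ia_i(t_if)$ lies in $\cM_x$.  As $x$ was arbitrary, $f$ is a global
section of $\cM$.
\end{proof}

It remains to bound the denominators of these global sections.

\begin{lemma}\label{lem:finite}
The $A\otimes R$-module $H^0(\Sigma,\cM)$ is finitely generated.
\end{lemma}

\begin{proof}
Call a sheaf of $A\otimes\cO_\Sigma$-modules finite if it is quasi-coherent
over $\cO_\Sigma$ and locally finitely generated over $A\otimes\cO_\Sigma$.
The sheaf $\cM$ is finite.  We show, by descending induction on $i$, that
$H^i(\Sigma,\cN)$ is finitely generated over $A\otimes R$ for every finite
$\cN$.  For $i>\dim\Sigma$, this module is zero.

The sheaf $\cN$ is the union of its coherent $\cO_\Sigma$-submodules, so one
of them, say $\cG$, generates it.  In the resulting exact sequence
\[
0\longrightarrow\cN'\longrightarrow A\otimes\cG\longrightarrow\cN
\longrightarrow0\, ,
\]
the kernel $\cN'$ is finite, because $A\otimes T$ is Noetherian for every
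affine open subset $\Spec(T)$ of $\Sigma$.  Since $\Sigma$ is projective over
$R$, the module $H^i(\Sigma,A\otimes\cG)=A\otimes H^i(\Sigma,\cG)$ is
finitely generated over $A\otimes R$.  So is $H^{i+1}(\Sigma,\cN')$, by
induction.  As $A\otimes R$ is Noetherian, the long exact sequence completes
the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nagata}]
By Proposition~\ref{prop:support}, $U$ is a normal quasi-projective variety
with function field $K$, and $C\subseteq\cO(U)$.  Let $m_1,\dotsc,m_s$
generate $H^0(\Sigma,\cM)$ over $A\otimes R$.  They lie in $AK$, so some
nonzero $g\in R$ satisfies $m_ig\in A$ for all $i$.  For $a\in A$ and
$r\in R$, we have $(am_ir)g=a(m_ig)r\in A$.  Hence
$H^0(\Sigma,\cM)\,g\subseteq A$.  Proposition~\ref{prop:support} and
equation~\eqref{eqn:saturated} now give
$\cO(U)\,g\subseteq A\cap K=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
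Combine Theorem~\ref{thm:nagata} with Lemma~\ref{lem:zariski}.  For the
assertion about $A_2$, recall that a subfield of the quotient division ring
of $A_n$ has transcendence degree at most $n$ over $k$; see
\cite{resco,bavula}.
\end{proof}

\begin{corollary}\label{cor:closure}
The ring $\cO(U)$ is the complete integral closure of $C$.  If $C$ has
transcendence degree at most two, the following are equivalent:
\begin{enumerate}
\item $C$ is finitely generated;
\item $C$ is Noetherian;
\item $\cO(U)$ is integral over $C$.
\end{enumerate}
They always hold if $C$ has transcendence degree at most one.
\end{corollary}

\begin{proof}
Every $f\in\cO(U)$ satisfies $gf^m\in C$ for all $m$, and $\cO(U)$ is a Krull
domain containing $C$.  This gives the first assertion.  Clearly (1) implies
(2), and (2) implies (3) because $\cO(U)\subseteq g^{-1}C$.  Under (3), the
finitely generated algebra $\cO(U)$ is a finite $C$-module, and the
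Artin--Tate lemma gives (1).  Finally, if $\dim U\leq1$, then
$\cO(U)/g\cO(U)$ is finite-dimensional, so $\cO(U)$ is a finite $C$-module.
\end{proof}

\section{An Elliptic Centralizer}\label{sec:elliptic}

In this section, we realize the cone over an elliptic curve as a centralizer
in $A_2$ and apply Theorem~\ref{thm:construction} to one of its lines.  We
write $x=x_1$, $\partial=\partial_1$ and $t=\partial_2$.  For a nonzero
$\gamma\in k$, set
\[
H=\partial^2+x^3+\gamma t^6\, ,\qquad L=H^2+2x\, ,\qquad
M=H^3+\tfrac32(xH+Hx)\, .
\]
These are Dixmier's operators~\cite[Proposition~5.5]{dixmier}, with his
parameter equal to $\gamma t^6$.  They satisfy
\begin{equation}\label{eqn:dixmier}
LM=ML\, ,\qquad M^2=L^3-\gamma t^6\, .
\end{equation}
These identities can be checked from $[H,x]=2\partial$ and
$[H,\partial]=-3x^2$.  For instance, both sides of the second one equal
\[
H^6+6xH^4+24\partial H^3-72x^2H^2-(144x\partial+81)H-63\partial^2+81x^3\, .
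\]

Let $E$ be the elliptic curve $w^2=z^3-\gamma$, with origin $o$ at infinity.
For a point $p=(\lambda,\mu)$ of $E\setminus\{o\}$, define
\[
P_p=(L-\lambda t^2)\,\theta_3+(M-\mu t^3)\,x_3\in A_3\, .
\]

\begin{theorem}\label{thm:elliptic}
There is an isomorphism of algebras
\[
Z(P_p)\cong\bigoplus_{d\in\ZZ,\;m\geq0}H^0\big(E,\cO(d\,o+m\,p)\big)\, .
\]
This ring is a Krull domain.  It is finitely generated if $p$ has finite
order, and it is not Noetherian if $p$ has infinite order.
\end{theorem}

The main task is to compute the centralizer of $L-\lambda t^2$.  We first work
over the field $\FF=k(t)$.  Filter the Weyl algebra
$\FF\langle x,\partial\rangle$ by $\deg x=2$ and $\deg\partial=3$, and write
$\sigma(c)\in\FF[x,\xi]$ for the leading form of $c\neq0$.  Then
$\sigma(H)=h$, where $h=\xi^2+x^3$.  If the Poisson bracket
$\{\sigma(c),\sigma(c')\}$ is nonzero, it is the leading form of $[c,c']$, and
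its degree is $\deg c+\deg c'-5$.

By~\eqref{eqn:dixmier}, the algebra $S=\FF[L,M]$ is spanned by the elements
$L^i$ and $L^iM$ for $i\geq0$.  Their leading forms are $h^{2i}$ and
$h^{2i+3}$, so they are a basis.  Every power of $h$ except the first occurs
in this list.

\begin{lemma}\label{lem:poisson}
If $f\in\FF[x,\xi]$ is homogeneous and $\{f,h\}\in\FF[h]$, then $f\in\FF[h]$.
\end{lemma}

\begin{proof}
The equation $h=1$ defines a smooth affine curve of genus one.  Up to sign,
the vector field $\{-,h\}$ on this curve is dual to $dx/2\xi$, which is regular
on the projective closure.  By hypothesis, the restriction of $df$ is a
constant multiple of $dx/2\xi$.  Thus $df$ has no poles, so $f$ has none and
restricts to a constant $\nu$.  We may assume that $f\neq0$.  The homogeneous
polynomial $f^6-\nu^6h^{\deg f}$ is divisible by $h-1$, so it is zero.  Since
$h$ is irreducible, $f$ is a scalar multiple of a power of $h$.
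\end{proof}

\begin{lemma}\label{lem:commutator}
If $c\in\FF\langle x,\partial\rangle$ does not lie in $S$, then $[c,L]$ is
nonzero and its leading form does not lie in $\FF[h]$.
\end{lemma}

\begin{proof}
Every power of $h$ is the leading form of an element of $S\oplus\FF H$.
Subtracting such elements repeatedly, we can write $c=s+\nu H+c'$, where
$s\in S$, $\nu\in\FF$, and either $c'=0$ or $\sigma(c')\notin\FF[h]$.  Then
\[
[c,L]=4\nu\partial+[c',L]\, .
\]
If $c'\neq0$, then $\{\sigma(c'),h\}\notin\FF[h]$ by Lemma~\ref{lem:poisson}.
In this case $[c',L]$ has degree $\deg c'+7>3$, and the leading form of
$[c,L]$ is $2h\{\sigma(c'),h\}\notin\FF[h]$.  If $c'=0$, then $\nu\neq0$ and
the leading form is $4\nu\xi$.
\end{proof}

\begin{proposition}\label{prop:cone}
For every $\lambda\in k$, the centralizer of $a=L-\lambda t^2$ in $A_2$ is
$R=k[t,L,M]$.  Setting $z=L/t^2$ and $w=M/t^3$ gives an identification
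\[
R=\bigoplus_{d\geq0}H^0\big(E,\cO(d\,o)\big)\,t^d\, .
\]
\end{proposition}

\begin{proof}
Let $\tau=-x_2$, so that $[\tau,t]=1$.  Suppose that
$T=\sum_{j\leq\ell}c_j\tau^j$ commutes with $a$, where
$c_j\in k[t]\langle x,\partial\rangle$ and $c_\ell\neq0$.  The coefficient of
$\tau^\ell$ in $[T,a]$ is $[c_\ell,L]$.  Hence $c_\ell\in S$ by
Lemma~\ref{lem:commutator}.  If $\ell\geq1$, the coefficient of
$\tau^{\ell-1}$ gives
\[
[c_{\ell-1},L]=-\ell\,c_\ell\,[\tau,a]
=-\ell\,c_\ell\,(12\gamma t^5H-2\lambda t)\, .
\]
The right side is nonzero, so $c_{\ell-1}\notin S$.  However, its leading form
lies in $\FF[h]$, contradicting Lemma~\ref{lem:commutator}.  Therefore
$T\in S\cap k[t]\langle x,\partial\rangle$.

The elements $L^i$ and $L^iM$ lie in $k[t]\langle x,\partial\rangle$ and are
monic in $\partial$, of distinct orders.  It follows that they are a
$k[t]$-basis of this intersection, which is thus equal to $R$.  Since $R$ is
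commutative and contains $a$, the first assertion follows.  For the second, we
have $t^jL^iM^e=z^iw^e\,t^{j+2i+3e}$.  The functions $z^iw^e$ with
$e\in\{0,1\}$ and $2i+3e\leq d$ are a basis of $H^0(E,\cO(d\,o))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Set $a=(z-\lambda)t^2$, $b=(w-\mu)t^3$ and $I=aR+bR$.  By
Proposition~\ref{prop:cone} and Theorem~\ref{thm:construction}, we have
$Z(P_p)=\bigoplus_{m\geq0}(R:I^m)P_p^m$.

Consider the effective divisors $D_a=\Div(z-\lambda)+2o$ and
$D_b=\Div(w-\mu)+3o$.  Neither contains $o$, and the functions $z-\lambda$ and
$w-\mu$ generate the ideal of $p$ in $E\setminus\{o\}$.  Hence the pointwise
minimum of $D_a$ and $D_b$ is $p$.  The module $(R:I^m)$ is a graded submodule
of $k(E)[t,t^{-1}]$.  A nonzero element $ft^d$ belongs to it if and only if
\[
\Div(f)+d\,o+iD_a+(m-i)D_b\geq0\quad\text{for $0\leq i\leq m$.}
\]
This is equivalent to $\Div(f)+d\,o+m\,p\geq0$, which proves the isomorphism.
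The resulting ring $C$ is the ring of regular functions on the relative
spectrum of $\bigoplus_{d\in\ZZ,\,m\geq0}\cO(d\,o+m\,p)$.  This is a smooth
threefold, so $C$ is a Krull domain.

Suppose that $p$ has finite order $r$, and let $\varphi$ span the component of
$C$ of bidegree $(-r,r)$.  Multiplication by $\varphi$ is an isomorphism from
bidegree $(d,m)$ to bidegree $(d-r,m+r)$.  Hence $C$ is generated by $\varphi$
and the finite $R$-modules $(R:I^m)P_p^m$ with $m<r$.

Suppose instead that $p$ has infinite order, and grade $C$ by $d+m$.  There are
no elements of negative degree.  The degree zero part is $k$, because
$\cO(m\,p-m\,o)$ is nontrivial for $m>0$.  The degree one part is
infinite-dimensional, because each line bundle $\cO(m\,p-(m-1)o)$ has degree
one.  Therefore the ideal of elements of positive degree is not finitely
generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
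Take $\gamma=2$ and $p=(3,5)$.  The point $2p$ has $z$-coordinate $129/100$.
By the Lutz--Nagell theorem~\cite[VIII.7.2]{silverman}, the rational torsion
points other than $o$ have integer coordinates, so $p$ has infinite order.
Theorem~\ref{thm:elliptic} gives the case $n=3$.  For $n>3$, apply
Corollary~\ref{cor:stabilize} repeatedly.  A polynomial ring over a
non-Noetherian Krull domain is again a non-Noetherian Krull domain.
\end{proof}

We end by showing that this commutative ring does not grow when the
coefficients are enlarged.  Let $\Omega$ be a field containing
$k(x_1,x_2,x_3)$, equipped with commuting derivations which extend the
$\partial_i$ and have common kernel $k$.  For $k=\mathbb{C}$, one may take the
meromorphic functions on a domain in $\mathbb{C}^3$.

\begin{proposition}\label{prop:meromorphic}
The centralizer $C$ of $P_p$ in $A_3$ is a maximal commutative subalgebra of
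$\Omega[\partial_1,\partial_2,\partial_3]$.
\end{proposition}

\begin{proof}
Let $\Omega'\subseteq\Omega$ be the kernel of $\partial_2$ and let
$\Omega''\subseteq\Omega'$ be the kernel of $\partial_1$.  Suppose that $T$
commutes with $C$.  It commutes with $t=\partial_2$, so
$T=\sum_jc_j\partial^j$ with $c_j\in\Omega'[t,\partial_3]$.  The operator
$L-\partial^4$ has order two in $\partial$ and coefficients in $k[x,t]$.  Hence
the coefficient of $\partial^{j+3}$ in the equation $[L,T]=0$ expresses
$4\,\partial c_j/\partial x$ as a $k[x,t]$-linear combination of the $c_i$ with
$i>j$ and their derivatives in $x$.  By descending induction, each $c_j$ is a
polynomial in $x$ over $\Omega''[t,\partial_3]$.  Thus $T$ lies in
$k[t]\langle x,\partial\rangle\otimes\Omega''[\partial_3]$.
Proposition~\ref{prop:cone} now shows that
$T\in R\otimes\Omega''[\partial_3]$.

Let $K=\Frac(R)$.  In $(K\otimes\Omega'')[\partial_3]$, the operator $P_p$ has
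order one and invertible leading coefficient $ax_3$.  We may therefore write
$T=\sum_mf_mP_p^m$ with unique $f_m\in K\otimes\Omega''$.  From
\[
0=[P_p,T]=\sum_m ax_3\,\frac{\partial f_m}{\partial x_3}\,P_p^m\, ,
\]
we see that every $f_m$ lies in $K$.  So $T$ lies in both $K\otimes A_1$ and
$R\otimes\Omega''[\partial_3]$, whose intersection is $R\otimes A_1$.  By
Lemma~\ref{lem:denominators}, we have $T\in C$.
\end{proof}

\end{document}
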